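\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,fullpage,hyperref}

\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\End{\operatorname{End}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\operatorname{id}}
\newcommand\spn{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Classifying regular shifts of finite index on the hyperfinite II$_1$ factor}
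\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Powers' regular shifts of finite index on the hyperfinite II$_1$ factor up to cocycle conjugacy. The complete invariant is a crossed module of groups, equipped with a trace and an endomorphism. No irreducibility or commutativity is assumed. We show that the $\Z$-graded C$^*$-tensor category generated by the shift can be rebuilt from this invariant, and that it is amenable, so that the uniqueness theorem of \cite{Tom} applies.

In prime index $p$ we list every class. Countably many are represented by the familiar shifts built from one unitary of order $p$. The remaining classes form a continuum, parameterised by uniformisers of totally ramified extensions of $\Q_p$. A uniformiser occurs exactly when it is transcendental, or conjugate over $\Q$ to its inverse.
\end{abstract}

\maketitle

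\section{Introduction}\label{sec:intro}

Let $R$ be the hyperfinite II$_1$ factor, with trace $\tau$. Two unital $*$-endomorphisms $\sigma$ and $\psi$ of $R$ are \textit{cocycle conjugate} (or outer conjugate) if
\[ \Ad u\circ\sigma=\theta\circ\psi\circ\theta^{-1} \]
for a unitary $u$ and an automorphism $\theta$. Automorphisms were classified up to this relation by Connes \cite{Con75}. For endomorphisms no comparable list can be expected, since the class of $\sigma$ remembers the subfactor $\sigma(R)\subseteq R$, and every hyperfinite II$_1$ subfactor arises in this way. One therefore looks for natural families on which the problem can be solved.

Such a family was introduced by Powers in 1988 \cite{Pow}. An endomorphism $\sigma$ is a \textit{shift} if the subfactors $R_k:=\sigma^k(R)$ intersect in the scalars, and its \textit{index} is $[R:R_1]$. A shift is \textit{regular} if $R$ is generated by the \textit{normaliser}
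\[ \cN:=\{u\in U(R): uR_ku^*=R_k \text{ for all } k\geq 0\}. \]
Powers' first examples were the binary shifts, for which $R$ is generated by the orbit of one self-adjoint unitary whose translates commute up to sign. Many more examples were soon constructed, and large families were classified up to conjugacy \cite{Pri87,Cho,BY88,BY90b}.

Classification up to cocycle conjugacy, a problem also raised in \cite{Pow}, has proved harder. Powers introduced the \textit{commutant index}, the least $k$ with $R_k'\cap R\neq\C$. Bures and Yin refined it to the \textit{derived shift}, the restriction of $\sigma$ to the algebra generated by all the $R_k'\cap R$ \cite{BY90}. Neither invariant distinguishes between shifts of infinite commutant index. In the positive direction, Price proved that all binary shifts of commutant index 2 are cocycle conjugate \cite{Pri98}, and that every binary shift is cocycle conjugate to infinitely many others \cite{Pri16}.

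In this paper we solve the problem for all regular shifts of finite index. The group $\cN$ is not preserved by inner perturbations, but two groups attached to it are. Write $\cN_k$ for the group of unitaries of $R$ normalising $R_1,\dots,R_k$, and set
\[ K:=\varprojlim_k\ \cN_k/U(R_k), \qquad \cD:=\bigcup_k\ \cN\cap R_k'. \]
The natural map $\partial:\cD\to K$ and the conjugation action of $K$ on $\cD$ form a crossed module, on which $\sigma$ acts. We write $\cI(\sigma)$ for this data together with $\tau|_\cD$. It is an analogue of the characteristic invariant of a group action \cite{Jon}.

\begin{theorem}\label{thm:main}
Two regular shifts $\sigma$ and $\psi$ of finite index on $R$ are cocycle conjugate if and only if $\cI(\sigma)\cong\cI(\psi)$.
\end{theorem}

In prime index we determine which invariants occur, and so obtain a list.

\begin{theorem}\label{thm:prime}
Let $p$ be a prime. Every regular shift of index $p$ on $R$ is cocycle conjugate to exactly one of the following:
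\begin{center}
\begin{tabular}{l | p{7.2cm} c c}
\toprule
Shift & Parameter & $K$ & Commutant index\\
\midrule
$\sigma_f$ & a monic Eisenstein polynomial $f\in\Z_p[X]$ whose root is transcendental over $\Q$, or is conjugate over $\Q$ to its inverse & $\Z_p[X]/(f)$ & $\infty$\\[.2cm]
$\sigma_{\mathrm{sq}}$ & none & $\F_p[[t]]$ & $\infty$\\[.2cm]
$\sigma_b$ & $b=(b_1,\dots,b_m)\in\F_p^m$ with $m\geq1$ and $b_m\neq0$, up to multiplication by $(\F_p^\times)^2$ & $\F_p[[t]]$ & $m+1$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Here $\Z_p$ denotes the $p$-adic integers. The objects in the two statements are defined in the following places.
\begin{center}
\begin{tabular}{l | l}
\midrule
$\cI(\sigma)$ and its isomorphisms & Definition~\ref{def:inv}\\
$\sigma_f$ & Definition~\ref{def:sf}\\
$\sigma_b$ and $\sigma_{\mathrm{sq}}$ & Definition~\ref{def:sb}\\
\bottomrule
\end{tabular}
\end{center}

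Roughly speaking, $\cD$ generates the derived shift of Bures and Yin, and $K$ with its action is what the derived shift misses. When the commutant index is infinite, $\cD$ consists of scalars and the shift is classified by a profinite group with a contracting endomorphism (Corollary~\ref{cor:ends}). This group can be non-abelian. Already in index 2 it takes a continuum of values, subject to an arithmetic restriction. For instance, multiplication on $\Z_2$ by the even root of $2X^2+X+2$ occurs, while multiplication by $2$ does not. The binary shifts account for the last two rows of the table. We do not determine the range of the invariant in composite index.

The paper is organised as follows. In Section~\ref{sec:prelim} we define the invariant and recall Tomatsu's theorem on actions of amenable tensor categories \cite{Tom}, which extends Popa's classification of amenable subfactors \cite{Pop}. We also prove that a tensor category with one generator can be recovered from a suitable non-rigid subcategory in non-negative degrees. In Section~\ref{sec:cat} we compute such a subcategory for a regular shift in terms of $\cI(\sigma)$, and prove amenability. Section~\ref{sec:prime} finds the invariants of prime index, using the classification of simple contraction groups by Gl\"ockner and Willis \cite{GW}. The two Theorems are deduced in Section~\ref{sec:mainproof}. An appendix gives reducible and non-abelian examples.

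It would be interesting to extend Theorem~\ref{thm:prime} to composite index. For irreducible shifts the composition factors of the relevant contraction group are known from \cite{GW}, and the difficulty is to decide which extensions come from a factor. Regular shifts of infinite index would need a different method, as they do not generate rigid categories.

\section{Preliminaries}\label{sec:prelim}

All endomorphisms are unital and $*$-preserving. An endomorphism of $R$ is automatically injective, normal and trace-preserving. We write $E_N$ for the trace-preserving conditional expectation onto a subalgebra $N$, and call $\sigma$ \textit{irreducible} if $R_1'\cap R=\C$.

\subsection{The invariant}
Let $\sigma$ be a shift. The group $U(R_k)$ is normal in $\cN_k$, so the inverse limit $K$ is a group. We have
\[ \sigma^k(\cN_l)=\cN_{k+l}\cap R_k. \]
Thus $\sigma$ induces an injective endomorphism $s$ of $K$, and $s^k(K)$ is the kernel of $K\to\cN_k/U(R_k)$. We take these kernels as a basis of neighbourhoods of the identity. The natural homomorphism $\partial:\cN\to K$ has kernel $\T$.

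A unitary in $\cN_k\cap R_k'$ normalises every $R_j$, so $\cN_k\cap R_k'=\cN\cap R_k'$. The group $\cN_k/U(R_k)$ acts on this subgroup by conjugation. These actions are compatible, and define an action $(g,d)\mapsto g\cdot d$ of $K$ on $\cD$ with open stabilisers. For $u\in\cN$ we have
\[ \partial(u)\cdot d=udu^*,\qquad \partial(g\cdot d)=g\,\partial(d)\,g^{-1},\qquad \sigma(g\cdot d)=s(g)\cdot\sigma(d). \]

\begin{dfn}\label{def:inv}
The invariant $\cI(\sigma)$ consists of the groups $K$ and $\cD$, their endomorphisms $s$ and $\sigma|_\cD$, the map $\partial|_\cD$, the action of $K$ on $\cD$, and the function $\tau|_\cD$. An isomorphism of invariants is a pair of group isomorphisms preserving all of this structure.
\end{dfn}

An isomorphism preserves $\tau$, so it fixes $\T\subseteq\cD$ pointwise. The proof of the next Lemma extends the one given for the derived shift in \cite{BY90}.

\begin{lemma}\label{lem:inv}
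Cocycle conjugate shifts have isomorphic invariants.
\end{lemma}
\begin{proof}
It is enough to treat $\psi=\Ad u\circ\sigma$. Put $u_k=u\sigma(u)\cdots\sigma^{k-1}(u)$, so that $\psi^k=\Ad u_k\circ\sigma^k$. For $j\leq k$ we have $u_k\in u_jU(R_j)$, and so $\Ad u_k$ maps $R_j$ onto $\psi^j(R)$. Hence it carries $\cN_k/U(R_k)$ and $\cN_k\cap R_k'$ to the corresponding groups for $\psi$. On both groups $\Ad u_{k+1}$ induces the same map as $\Ad u_k$, because $u_{k+1}\in u_kU(R_k)$. In the limit we get isomorphisms on $K$ and $\cD$ preserving $\partial$, the action and the trace. They intertwine the endomorphisms since $\Ad u_{k+1}\circ\sigma=\psi\circ\Ad u_k$.
\end{proof}

It is convenient to invert $\sigma$. Let $\tilde R$ be the algebraic direct limit of $R\xrightarrow{\sigma}R\xrightarrow{\sigma}\cdots$. Then $\sigma$ is an automorphism of $\tilde R$, which is the union of the factors $R_k=\sigma^k(R)$ for $k\in\Z$. In the same way we form $\tilde\cN$, $\tilde\cD$ and $\tilde K$, and put $K_l:=s^l(K)$ for $l\in\Z$. The map $\partial$, the action and the trace extend to these groups, and so does any isomorphism of invariants.

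Let $g\in\tilde K$ and $l\in\Z$. Write $g=s^{-m}(h)$ with $h\in K$ and $m+l\geq0$. A \textit{lift of $g$ at level $l$} is a unitary $g_l=\sigma^{-m}(v)$, where $v\in\cN_{m+l}$ represents $h$. The following properties are immediate.
\begin{itemize}
\item[(L1)] A lift at level $l$ normalises $R_j$ for all $j\leq l$. It is unique up to multiplication by $U(R_l)$, and is also a lift at every lower level.
\item[(L2)] Products and adjoints of lifts at level $l$ are lifts of products and inverses. The unitary $\sigma(g_l)$ is a lift of $s(g)$ at level $l+1$. Each $u\in\tilde\cN$ is a lift of $\partial u$ at every level.
\item[(L3)] We have $g\in K_l$ if and only if $g_l\in R_l$.
\end{itemize}

For irreducible shifts the invariant simplifies. The orthogonality argument below is standard in the subject, compare \cite{Pow,Cho,BY88}.

\begin{lemma}\label{lem:irr}
Let $\sigma$ be an irreducible regular shift of finite index $n$. Then $\tau$ vanishes on $\cN\setminus\T$, and $K=\varprojlim\cN/\sigma^k(\cN)$ is profinite with $[K:s(K)]=n$. Any subgroup of $\cN$ which contains $\T$ and generates $R$ is equal to $\cN$.
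\end{lemma}
\begin{proof}
If $h\in\cN_1$, then $h^*E_{R_1}(h)$ commutes with $R_1$ and so is a scalar. Thus either $h\in R_1$ or $E_{R_1}(h)=0$. By induction, an element of $\cN_k$ with non-zero trace lies in $R_k$. In particular $\tau$ vanishes on $\cN\setminus\T$. Elements of $\cN$ which differ modulo $\T$ are therefore orthogonal, and this gives the last claim.

Given $g\in\cN_k$, regularity provides $u\in\cN$ with $\tau(u^*g)\neq0$, and then $g\in uU(R_k)$. Hence $\cN_k/U(R_k)=\cN/\sigma^k(\cN)$. Finally, representatives of $\cN/\sigma(\cN)$ form an orthonormal basis of $R$ over $R_1$, so there are $n$ of them.
\end{proof}

\subsection{Actions of tensor categories}
We refer to \cite{NT} for rigid C$^*$-tensor categories. Let $M=R\,\bar\otimes\,B(\ell^2)$, with its trace $\Tr$. The finite index endomorphisms of $M$ form a strict rigid C$^*$-tensor category $\End(M)_0$ under composition, which is equivalent to the category of bifinite $R$-bimodules. We identify an endomorphism $\rho$ of $R$ with $\rho\otimes\id$. This does not change intertwiner spaces, and the corresponding bimodule is $L^2(R)$ with right action twisted by $\rho$. We write $\cC(\sigma)$ for the full subcategory of direct sums of subobjects of words in $\sigma$ and its conjugate $\bar\sigma$. The \textit{degree} of a word is the number of letters $\sigma$ minus the number of letters $\bar\sigma$.

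Each $\rho\in\End(M)_0$ has an intrinsic dimension $d(\rho)$ and a standard left inverse $\phi_\rho$. It also has a \textit{scale} $\lambda(\rho)\in(0,\infty)$, defined by $\Tr\circ\rho=\lambda(\rho)\Tr$. Both $d$ and $\lambda$ are additive and multiplicative. The numbers $\lambda(\rho)$ and $\lambda(\bar\rho)$ are the two von Neumann dimensions of the bimodule. So $\lambda(\rho)\lambda(\bar\rho)$ is the Jones index, and it equals $d(\rho)^2$ when $\rho$ is irreducible.

We use the Kesten criterion for amenability \cite[Section 4]{HI}. A rigid C$^*$-tensor category generated by a self-conjugate object $Y$ is amenable if and only if the fusion matrix $N_Y$ has norm $d(Y)$. The inequality $\|N_Y\|\leq d(Y)$ always holds.

Two endomorphisms $\rho,\pi\in\End(M)_0$ are \textit{approximately unitarily equivalent} if there are unitaries $u_k$ with $\|\varphi\circ\phi_\rho\circ\Ad u_k^*-\varphi\circ\phi_\pi\|\to0$ for all $\varphi\in M_*$.

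\begin{theorem}[{\cite[Section 5]{Tom}}]\label{thm:tom}
Let $\cC$ be an amenable rigid C$^*$-tensor category with countably many irreducible objects. Let $\alpha,\beta:\cC\to\End(M)_0$ be centrally free unitary tensor functors, such that $\alpha_X$ and $\beta_X$ are approximately unitarily equivalent for all $X$. Then there are an approximately inner automorphism $\theta$ of $M$ and unitaries $v_X$ with $\Ad v_X\circ\alpha_X=\theta\circ\beta_X\circ\theta^{-1}$ for all $X$.
\end{theorem}

For our factor $M$, every fully faithful unitary tensor functor is centrally free. Indeed the centrally trivial endomorphisms of a hyperfinite factor are exactly the modular endomorphisms \cite[Main Theorem]{MT}, and on a semifinite factor these are inner \cite{Izu}. The same deduction is made for fusion categories in \cite[Section 3.2]{HP}. We need the following consequence for the finite factor $R$.

\begin{prop}\label{prop:unique}
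Let $\sigma$ and $\psi$ be finite index endomorphisms of $R$, with $\cC(\sigma)$ amenable. Suppose there is a unitary tensor equivalence $F:\cC(\sigma)\to\cC(\psi)$ with $F(\sigma)\cong\psi$ which preserves $\lambda$. Then $\sigma$ and $\psi$ are cocycle conjugate.
\end{prop}
\begin{proof}
We apply Theorem~\ref{thm:tom} to the inclusion of $\cC(\sigma)$ and to $F$. Let $\rho$ be irreducible. The only normal conditional expectation onto $\rho(M)$ is the one preserving $\Tr$, and so
\[ \Tr(h\,\phi_\rho(x))=\lambda(\rho)^{-1}\Tr(\rho(h)x)\qquad\text{for } h\in L^1(M),\ x\in M. \]
The same holds for $F(\rho)$. Choose an increasing sequence of matrix algebras $B_k\subset M$, with units of finite trace, whose union is dense in $L^1(M)$. As $\rho$ and $F(\rho)$ scale the trace equally, there are unitaries $u_k$ with $\Ad u_k\circ\rho=F(\rho)$ on $B_k$. By the displayed formula, $\rho$ and $F(\rho)$ are approximately unitarily equivalent.

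This passes to direct sums. Suppose that $\rho$ is decomposed into irreducibles $\rho_i$ by isometries $w_i$. Then
\[ \phi_\rho(x)=\sum_i\frac{d(\rho_i)}{d(\rho)}\,\phi_{\rho_i}(w_i^*xw_i), \]
so if the unitaries $u_{i,k}$ work for $\rho_i$, the unitaries $\sum_iF(w_i)u_{i,k}w_i^*$ work for $\rho$.

We conclude that $\Ad v\circ(\sigma\otimes\id)=\theta\circ(\psi\otimes\id)\circ\theta^{-1}$ with $\theta$ approximately inner. Such a $\theta$ preserves $\Tr$, so it agrees with an inner automorphism on $1\otimes B(\ell^2)$. After changing $v$ we may assume that $\theta=\theta_0\otimes\id$. Then $v$ commutes with $1\otimes B(\ell^2)$, and hence lies in $R$.
\end{proof}

\subsection{Graded categories}
A graded extension of a fusion category is governed by the bimodule categories formed by its graded pieces \cite{ENO}. We need a statement of this kind for infinite $\Z$-graded categories, in a situation where even the degree zero piece is only partly known. The argument resembles Serre's description of sheaves on a projective variety by graded modules in large degrees.

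\begin{dfn}
Let $\cC$ be a strict rigid C$^*$-tensor category generated by an object $X$ and its conjugate. A \textit{positive part} of $(\cC,X)$ is a union $\cP$ of full subcategories $\cP_j$ for $j\geq0$, each closed under isomorphisms, direct sums and subobjects, such that:
\begin{itemize}
\item[(P1)] $\mathbf 1\in\cP_0$, $X\in\cP_1$, and $\cP_i\otimes\cP_j\subseteq\cP_{i+j}$;
\item[(P2)] there are no non-zero morphisms between $\cP_i$ and $\cP_j$ for $i\neq j$;
\item[(P3)] $\bar X\otimes\cP_{j+1}\subseteq\cP_j$.
\end{itemize}
\end{dfn}

Note that $\cP_0$ contains $\bar X\otimes X$, but need not contain $X\otimes\bar X$.

\begin{prop}\label{prop:extend}
Let $\cP$ and $\mathcal Q$ be positive parts of $(\cC,X)$ and $(\mathcal B,Y)$. Suppose there is a degree-preserving unitary tensor equivalence $F:\cP\to\mathcal Q$ with $F(X)\cong Y$. Then there is a unitary tensor equivalence $\cC\to\mathcal B$ sending $X$ to $Y$.
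\end{prop}
\begin{proof}
We build a monoidal $*$-category $\cE(\cP)$ from $\cP$ alone. An object of degree $m\in\Z$ is a $*$-functor $T:\cP_{\geq a}\to\cP$, for some $a$, which raises degrees by $m$ and is equipped with a unitary right $\cP$-module structure $T(P\otimes Q)\cong T(P)\otimes Q$. Morphisms are natural transformations of module functors, defined in all large degrees. Functors or transformations which agree in all large degrees are identified. The tensor product is composition.

By (P1) and (P3), each word $w$ in $X$ and $\bar X$ gives an object $L_w=w\otimes-$ of $\cE(\cP)$. Sending $f$ to $f\otimes1$ makes $L$ a faithful monoidal $*$-functor on the full subcategory of words. We claim that it is full. Let $\eta:L_v\to L_w$ be defined on $\cP_{\geq a}$. Put $P=X^{\otimes a}$ and choose an isometry $r:\mathbf 1\to P\otimes\bar P$. For $Q\in\cP_{\geq a}$ we have $\bar P\otimes Q\in\cP$ by (P3), so
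\[ \eta_{P\otimes\bar P\otimes Q}=\eta_P\otimes1_{\bar P\otimes Q}. \]
Naturality of $\eta$ for the morphism $r\otimes1_Q$ of $\cP$ now reads
\[ (\eta_P\otimes1_{\bar P\otimes Q})(1_v\otimes r\otimes1_Q)=(1_w\otimes r\otimes1_Q)\,\eta_Q. \]
Hence $\eta_Q=f\otimes1_Q$, where $f=(1_w\otimes r^*)(\eta_P\otimes1_{\bar P})(1_v\otimes r)$ does not depend on $Q$. This proves the claim, and the same holds for $\mathcal Q$.

Conjugation by $F$ is a unitary monoidal equivalence $\Phi:\cE(\cP)\to\cE(\mathcal Q)$, and the tensor structure of $F$ gives a unitary $\Phi(L_X)\cong L_Y$. Both $\Phi(L_{\bar X})$ and $L_{\bar Y}$ are duals of $L_Y$, so there is an isomorphism $t:L_{\bar Y}\to\Phi(L_{\bar X})$. The element $t^*t$ of the finite dimensional C$^*$-algebra $\End(L_{\bar Y})\cong\End(\bar Y)$ is positive and invertible, so $t(t^*t)^{-1/2}$ is a unitary isomorphism. It follows that $\Phi(L_w)$ is unitarily isomorphic to the functor given by the same word in $Y$ and $\bar Y$. The two categories of words are therefore unitarily tensor equivalent, by an equivalence sending $X$ to $Y$. This equivalence extends to direct sums and subobjects.
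\end{proof}

\section{The Category of a Regular Shift}\label{sec:cat}

Throughout this section $\sigma$ is a regular shift of finite index $n$. We check the hypotheses of Proposition~\ref{prop:unique} in three steps. First we construct a positive part of $\cC(\sigma)$ from $\cI(\sigma)$. Next we show that $\lambda$ is determined by the category. Finally we prove amenability.

\subsection*{The positive part}
Let $W=\bigoplus_{k\in\Z}\tilde Rz^k$ be the algebraic crossed product, with $z$ unitary and $zxz^*=\sigma(x)$. In this subsection $R'$ denotes the commutant of $R$ in $W$. We begin by computing it.

\begin{lemma}\label{lem:comm}
\hspace{1em}
\begin{enumerate}
\item If $k\neq0$ then $R'\cap\tilde Rz^k=0$.
\item Let $g\in\tilde K$ have lift $g_0$ at level $0$, and let $j\geq0$. Then
\[ R'\cap g_0R_{-j}=\spn\{d\in\tilde\cD: d\text{ is fixed by }K,\ \partial d\in gK_{-j}\}. \]
\end{enumerate}
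\end{lemma}
\begin{proof}
(1) Taking adjoints, we may assume that $k>0$. Suppose $bz^k$ commutes with $R$, where $b\in R_{-m}$ and $m\geq 0$. Then $xb=b\sigma^k(x)$ for $x\in R$. For $u\in\sigma^{-m}(\cN)$, the element $y=E_R(bu^*)$ satisfies
\[ xy=y\,u\sigma^k(x)u^*\qquad\text{for } x\in R. \]
Thus $yy^*$ is a scalar. If $y\neq0$ then $y$ is a multiple of a unitary, since $R$ is finite. This gives $R=uR_ku^*=R_k$, which is impossible for a shift. Hence $\tau(bu^*)=0$ for all $u\in\sigma^{-m}(\cN)$, and $b=0$ by regularity.

(2) An element $d\in\tilde\cD$ is fixed by $K$ if and only if it commutes with $R$. Indeed $K$ acts through lifts lying in $R$, and conversely $\cN$ generates $R$. By (L2) and (L3), we have $\partial d\in gK_{-j}$ if and only if $d\in g_0R_{-j}$. So the right hand side $V$ is contained in the left hand side. Both are finite dimensional, as they lie in $R'\cap R_{-m}$ for large $m$.

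Let $a\in R'\cap g_0R_{-j}$ be orthogonal to $V$. By regularity, to show that $a=0$ it is enough to show that $y:=E_R(a^*v)$ vanishes for each $v\in g_0\sigma^{-j}(\cN)$. Such a unitary $v$ normalises $R_i$ for all $i\leq0$, and $yx=vxv^*y$ for $x\in R$. Suppose $y\neq0$. Then $y$ is a multiple of a unitary $w\in R$, and $d:=w^*v$ commutes with $R$. Since $d$ also normalises $R_i$ for all $i\leq0$, it lies in $\tilde\cD$. Moreover $d\in Rv=vR\subseteq g_0R_{-j}$, so $d\in V$. But then
\[ y=E_R(a^*dw)=\tau(a^*d)\,w=0, \]
a contradiction.
\end{proof}

Taking $g=1$ and applying $\sigma^j$ shows that
\begin{equation}\label{eq:span}
R_j'\cap R=\spn(\cN\cap R_j').
\end{equation}
In particular the commutant index is infinite if and only if $\cD=\T$.

We also write $z$ for the generator of $\Z$ in the group $\tilde K\rtimes_s\Z$. This group acts on $\spn\tilde\cD$, with $z$ acting as $\sigma$. Consider the monoid
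\[ \Gamma:=\{gz^j: g\in\tilde K,\ j\geq0\}, \]
graded by $j$. A \textit{lift} of $\gamma=gz^j$ is a unitary $\hat\gamma=g_0z^j\in W$, with $g_0$ a lift of $g$ at level $0$. By (L1) and (L2), lifts are unique up to left multiplication by $U(R)$, and a product of lifts is a lift of the product. Fix a lift of each $\gamma$, with $\hat1=1$ and $\hat z=z$. We obtain endomorphisms
\[ \rho_\gamma:=\Ad\hat\gamma|_R \]
of $R$, with $\rho_z=\sigma$ and $\rho_\gamma\rho_\delta\cong\rho_{\gamma\delta}$. In degree zero they are automorphisms.

\begin{lemma}\label{lem:group}
For $k\geq0$, the classes of the automorphisms $\rho_g$ with $g\in K_{-k}$ form a finite group $\Delta_k$. They are exactly the irreducible summands of $\bar\sigma^k\sigma^k$.
\end{lemma}
\begin{proof}
The object $\bar\sigma^k\sigma^k$ corresponds to the $R$-bimodule $L^2(R_{-k})$, which has finitely many irreducible summands. For $g\in K_{-k}$ it has the irreducible sub-bimodule $L^2(R)g_0$, which corresponds to $\rho_g$. By regularity these sub-bimodules span a dense subspace, so there are no other summands.
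\end{proof}

Let $\cP_j(\sigma)$ be the category of direct sums of subobjects of the $\rho_\gamma$ with $\gamma$ of degree $j$. By Lemma~\ref{lem:group} it lies in $\cC(\sigma)$.

\begin{lemma}\label{lem:positive}
The categories $\cP_j(\sigma)$ form a positive part $\cP(\sigma)$ of $(\cC(\sigma),\sigma)$. If $\psi$ is a regular shift of finite index with $\cI(\psi)\cong\cI(\sigma)$, then there is a degree-preserving unitary tensor equivalence $\cP(\sigma)\to\cP(\psi)$ sending $\sigma$ to $\psi$.
\end{lemma}
\begin{proof}
For $\gamma,\delta\in\Gamma$ put
\[ H(\gamma,\delta):=R'\cap\hat\delta^*R\hat\gamma. \]
The map $a\mapsto\hat\delta a\hat\gamma^*$ is a bijection from $H(\gamma,\delta)$ onto the space of intertwiners from $\rho_\gamma$ to $\rho_\delta$. So (P2) follows from Lemma~\ref{lem:comm}(1). Condition (P1) is clear. Any element of $\Gamma$ of degree $j+1$ has the form $z\gamma$ with $\gamma$ of degree $j$. As $\bar\sigma\rho_{z\gamma}\cong\bar\sigma\sigma\rho_\gamma$, condition (P3) follows from Lemma~\ref{lem:group}.

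Define a strict monoidal $*$-category $\mathcal H$ with objects $\Gamma$ and morphism spaces $H(\gamma,\delta)$. Composition and adjoints are those of $W$. The tensor product of objects is the product in $\Gamma$, and for $a_i\in H(\gamma_i,\delta_i)$ we set
\begin{equation}\label{eq:tensor}
a_1\otimes a_2:=(\hat\delta_2^*\,a_1\,\hat\delta_2)\,a_2.
\end{equation}
The unitaries $c_{\gamma,\delta}:=\hat\gamma\,\hat\delta\,(\widehat{\gamma\delta})^*$ lie in $R$ and intertwine $\rho_{\gamma\delta}$ with $\rho_\gamma\rho_\delta$. Writing $b_i=\hat\delta_ia_i\hat\gamma_i^*$, cancellation in $W$ gives
\begin{align*}
c_{\gamma,\delta}\,c_{\gamma\delta,\epsilon}&=\rho_\gamma(c_{\delta,\epsilon})\,c_{\gamma,\delta\epsilon},\\
c_{\delta_1,\delta_2}\;\widehat{\delta_1\delta_2}\,(a_1\otimes a_2)\,(\widehat{\gamma_1\gamma_2})^*&=b_1\,\rho_{\gamma_1}(b_2)\,c_{\gamma_1,\gamma_2}.
\end{align*}
Thus $\gamma\mapsto\rho_\gamma$ is a fully faithful unitary tensor functor. It identifies $\cP(\sigma)$ with the completion of $\mathcal H$ under direct sums and subobjects in each degree.

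It remains to see that $\mathcal H$ depends only on $\cI(\sigma)$. Since $\tau$ is faithful, the $*$-algebra $\spn\tilde\cD$ is the quotient of the group algebra $\C[\tilde\cD]$ by the null space of $\tau$. So this algebra, with its action of $\tilde K\rtimes\Z$, is determined by $\cI(\sigma)$. Suppose $\gamma=gz^j$ and $\delta=hz^j$ have the same degree. Then
\[ \hat\delta^*R\hat\gamma=\sigma^{-j}(h_0^*g_0)R_{-j}, \]
and $\sigma^{-j}(h_0^*g_0)$ is a lift of $\delta^{-1}\gamma\in\tilde K$ at level $-j$. By (L1) and Lemma~\ref{lem:comm}(2),
\[ H(\gamma,\delta)=\spn\{d\in\tilde\cD: d\text{ is fixed by }K,\ \partial d\in\delta^{-1}\gamma K_{-j}\}. \]
In unequal degrees $H(\gamma,\delta)=0$. Lastly, as $a_1$ commutes with $R$, the action of $\tilde K$ on $a_1$ is given by lifts at level $0$. So \eqref{eq:tensor} reads $a_1\otimes a_2=(\delta_2^{-1}\cdot a_1)\,a_2$. All of the structure of $\mathcal H$ is now expressed through $\cI(\sigma)$.
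\end{proof}

\subsection*{Scaling of the trace}
The scale is not a categorical invariant in general. For regular shifts it can be read off from the grading.

\begin{lemma}\label{lem:scale}
If $\rho$ is an irreducible summand of a word of degree $j$, then $\lambda(\rho)=d(\rho)\,d(\sigma)^{-j}$. The index $n$ is an integer, and if it is square-free then $\sigma$ is irreducible.
\end{lemma}
\begin{proof}
For irreducible $\rho$ put $\mu(\rho)=\lambda(\rho)/d(\rho)$, so that $\mu(\bar\rho)=\mu(\rho)^{-1}$. Let $\rho$ and $\pi$ be irreducible, and decompose $\rho\pi$ into irreducibles $\nu_i$. Then
\[ \Big(\sum_id(\nu_i)\mu(\nu_i)\Big)\Big(\sum_id(\nu_i)\mu(\nu_i)^{-1}\Big)=\lambda(\rho\pi)\lambda(\bar\pi\bar\rho)=\Big(\sum_id(\nu_i)\Big)^2. \]
By the equality case of the Cauchy--Schwarz inequality, all the $\mu(\nu_i)$ are equal. Their common value is $\mu(\rho)\mu(\pi)$.

Now let $\rho$ and $\pi$ be irreducible summands of $\sigma$. By Lemma~\ref{lem:group}, $\bar\rho\pi$ is a sum of automorphisms of $R$, on which $\mu=1$. Hence $\mu(\rho)=\mu(\pi)$. As $\lambda(\sigma)=1$, this common value is $d(\sigma)^{-1}$. The first claim follows, and so does $n=\lambda(\bar\sigma)=d(\sigma)^2$.

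Since $\bar\rho\pi$ contains an automorphism, we have $d(\rho)=d(\pi)$. Also $d(\rho)^2=d(\bar\rho\rho)$ is an integer. If $\sigma$ has $m$ irreducible summands, counted with multiplicity, then $n=m^2d(\rho)^2$. This gives the other two claims.
\end{proof}

\subsection*{Amenability}
The category $\cC(\sigma)$ is infinite, but a large proportion of its words decompose inside one of the finite groups $\Delta_a$.

\begin{lemma}\label{lem:amen}
The category $\cC(\sigma)$ is amenable.
\end{lemma}
\begin{proof}
Fix $a\geq1$. Call a word \textit{admissible} if each of its final segments has degree between $0$ and $a$. We claim that each irreducible summand of an admissible word of degree $j$ is a summand of $\sigma^j\alpha$ for some $\alpha\in\Delta_a$. We induct on the length. Adding the letter $\sigma$ on the left clearly preserves the claim. For the letter $\bar\sigma$ we have $1\leq j\leq a$, and $\bar\sigma\sigma^j\alpha$ is a subobject of
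\[ (\sigma^{j-1}\bar\sigma^{j-1})\,\bar\sigma\sigma^j\alpha=\sigma^{j-1}(\bar\sigma^j\sigma^j)\,\alpha. \]
The claim follows from Lemma~\ref{lem:group}, since $\Delta_j\subseteq\Delta_a$.

Let $c_m$ be the number of admissible words of length $2m$ and degree $0$. This is the number of closed walks of length $2m$ at an end vertex of the Dynkin diagram $A_{a+1}$, so $c_m^{1/2m}\to2\cos\frac{\pi}{a+2}$. The sum of these words is a subobject of $Y^{2m}$, where $Y=\sigma\oplus\bar\sigma$. By the claim it is a sum of $c_md(\sigma)^{2m}$ automorphisms from $\Delta_a$. Therefore
\[ \|N_Y\|^{4m}\geq\dim\End(Y^{2m})\geq\frac{c_m^2\,d(\sigma)^{4m}}{|\Delta_a|}. \]
Letting $m\to\infty$ and then $a\to\infty$ gives $\|N_Y\|\geq2d(\sigma)=d(Y)$.
\end{proof}

\section{Classification of the Invariants in Prime Index}\label{sec:prime}

In this section $\sigma$ is a regular shift of prime index $p$. It is irreducible by Lemma~\ref{lem:scale}, so Lemma~\ref{lem:irr} applies and the trace carries no further information. We first show that $\tilde K$ is a local field, and give a general construction of shifts from such fields. We then treat the two possible characteristics in turn. In each we bound the possible invariants, and then realise all of those which remain.

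\begin{lemma}\label{lem:field}
There is a local field $\F$, with ring of integers $\cO$, residue field $\F_p$ and uniformiser $\varpi$, such that $(\tilde K,K,s)$ is isomorphic to $(\F,\cO,x\mapsto\varpi x)$. Either $\F=\F_p((t))$ with $\varpi=t$, or $\F=\Q_p(\varpi)$ with $\varpi$ a root of a monic Eisenstein polynomial $f$. In the second case $f$ and $(K,s)$ determine each other.
\end{lemma}
\begin{proof}
The group $\tilde K$ is totally disconnected and locally compact, and $s$ is a contractive automorphism. A non-trivial closed subgroup $L$ with $s(L)=L$ contains a generator of each quotient $K_l/K_{l+1}$, as these have order $p$. Such a subgroup is dense, and hence equal to $\tilde K$. So $(\tilde K,s)$ is a simple contraction group.

By \cite[Theorem A]{GW}, a simple totally disconnected locally compact contraction group has one of two forms. It is either a restricted product $S^{(-\mathbb N)}\times S^{\mathbb N_0}$ with the right shift, for a finite simple group $S$, or a finite dimensional vector space over some $\Q_\ell$ with an irreducible contractive linear map. In our case $s$ scales Haar measure by $1/p$. In the first form this forces $|S|=p$, giving $\F_p((t))$. In the second form the space is a field $\Q_\ell(\varpi)$, on which $s$ is multiplication by $\varpi$, and $|\cO/\varpi\cO|=p$. So $\ell=p$, and the minimal polynomial $f$ of $\varpi$ is Eisenstein.

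In both cases $\Z[\varpi]$ is dense in $\cO$. The compact open subgroup $K$ is stable under $\varpi$, so it is a fractional ideal, and after rescaling it is $\cO$. In characteristic zero $f$ is the characteristic polynomial of $s$ on the free $\Z_p$-module $K$.
\end{proof}

From now on we write $\tilde K=\F$ additively. The subgroup $D:=\partial\tilde\cD\subseteq\F$ is a $\Z[\varpi^{\pm1}]$-module. As $\F$ is abelian and $\ker\partial=\T$, the action has the form
\[ g\cdot d=\langle g,\partial d\rangle\,d \]
for a bicharacter $\langle\,,\rangle:\F\times D\to\T$, continuous in the first variable. For $g\in\F$ and $x,y\in D$ we have
\begin{equation}\label{eq:pair}
\langle\varpi g,\varpi x\rangle=\langle g,x\rangle,\qquad\langle x,x\rangle=1,\qquad\langle x,y\rangle=\langle y,x\rangle^{-1}.
\end{equation}
If $\langle\,\cdot\,,\partial d\rangle$ is trivial, then $d$ commutes with $\tilde\cN$ and so is a scalar. Thus the pairing is non-degenerate in its second variable.

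Our examples are shifts on twisted group algebras, as in \cite{Cho,BY88}.

\begin{lemma}\label{lem:construct}
Let $(\F,\cO,\varpi)$ be a local field with residue field $\F_p$ and a chosen uniformiser. Let $\tilde G\subseteq\F$ be a non-zero countable subgroup with $\varpi\tilde G=\tilde G$. Let $\omega$ be a $\varpi$-invariant bicharacter of $\tilde G$ such that $\beta(x,y):=\omega(x,y)\omega(y,x)^{-1}$ is non-degenerate. Put $G=\tilde G\cap\cO$.

Then the twisted group von Neumann algebra $L_\omega(G)$ is isomorphic to $R$, and $u_x\mapsto u_{\varpi x}$ is a regular shift of index $p$. Its normaliser is $\T\{u_x:x\in G\}$, and $(K,s)\cong(\cO,\varpi)$.
\end{lemma}
\begin{proof}
For $x\neq0$ the subgroup $\Z[\varpi^{\pm1}]x$ is dense in $\F$. In particular $G/\varpi^kG=\cO/\varpi^k\cO$. Suppose that $0\neq x\in G$ and $\beta(G,x)=1$. For $j\geq0$ we have $\beta(\varpi^jx,x)=1$, and hence also
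\[ \beta(\varpi^{-j}x,x)=\beta(x,\varpi^jx)=1. \]
By density $\tilde G=\Z[\varpi^{\pm1}]x+G$, so $\beta(\tilde G,x)=1$, a contradiction. Thus $\beta$ is non-degenerate on $G$, and $L_\omega(G)$ is a II$_1$ factor. It is hyperfinite since $G$ is abelian \cite{Con76}.

The range of the $k$-th power of the endomorphism is $L_\omega(\varpi^kG)$. These subfactors have index $p^k$, intersect in $\C$, and are normalised by every $u_x$. The remaining claims follow from Lemmas~\ref{lem:scale} and~\ref{lem:irr}.
\end{proof}

\subsection*{Fields of characteristic zero}
Here there are no relative commutants, and the only question is which uniformisers occur.

\begin{dfn}\label{def:sf}
Let $f\in\Z_p[X]$ be a monic Eisenstein polynomial whose root $\varpi$ is transcendental over $\Q$, or is conjugate over $\Q$ to $\varpi^{-1}$. In both cases the ring $\tilde G=\Q[\varpi^{\pm1}]$ has an involution with $\bar\varpi=\varpi^{-1}$. Let $T:\tilde G\to\Q$ be the constant term in the first case, and the field trace in the second. Put
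\[ B(x,y):=T\big(x\bar y(\varpi-\varpi^{-1})\big),\qquad\omega(x,y):=e^{iB(x,y)}. \]
We write $\sigma_f$ for the shift given by Lemma~\ref{lem:construct}.
\end{dfn}

The form $B$ is alternating, $\varpi$-invariant and non-degenerate. Its values are rational, so $\beta=e^{2iB}$ is also non-degenerate, and the Lemma does apply.

\begin{lemma}\label{lem:zero}
Suppose $\F$ has characteristic zero. Then $\cD=\T$, and $\varpi$ is either transcendental over $\Q$ or conjugate over $\Q$ to $\varpi^{-1}$. Hence $\cI(\sigma)\cong\cI(\sigma_f)$ for a unique $f$.
\end{lemma}
\begin{proof}
Let $x\in D$. By continuity $\langle\varpi^jx,x\rangle=1$ for all $j$ larger than some $j_0$. By \eqref{eq:pair}, also $\langle\varpi^{-j}x,x\rangle=1$ for $j>j_0$. The kernel of $\langle\,\cdot\,,x\rangle$ is closed, so it is a $\Z_p$-module, and it contains $\Z_p[\varpi^{-1}]\varpi^{-j_0-1}x$. Write $f=X^e+\sum_{i<e}a_iX^i$. Then
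\[ \frac1p=-\sum_{i<e}\frac{a_i}{p}\,\varpi^{i-e}\in\Z_p[\varpi^{-1}], \]
so $\Z_p[\varpi^{-1}]=\F$. If $x\neq0$, the character $\langle\,\cdot\,,x\rangle$ is therefore trivial, contradicting non-degeneracy. Thus $D=0$ and $\cD=\T$.

Suppose now that $\varpi$ is algebraic and not conjugate to its inverse. Let $q\in\Z[X]$ be a non-zero integer multiple of its minimal polynomial over $\Q$. Then $q(X)$ and $q(X^{-1})$ are coprime in $\Q[X^{\pm1}]$. Hence $q(\varpi^{-1})h(\varpi)=N$ for some $h\in\Z[X^{\pm1}]$ and some integer $N\geq1$. Commutators in $\tilde\cN$ define a $\varpi$-invariant bicharacter $\beta$ on $\partial\tilde\cN$, and
\[ \beta(Nx,y)=\beta\big(q(\varpi^{-1})h(\varpi)x,\,y\big)=\beta\big(h(\varpi)x,\,q(\varpi)y\big)=1. \]
So $u^N$ is central, and hence scalar, for each $u\in\cN$. As $\F$ is torsion-free this gives $\cN=\T$, contradicting regularity.

Since $\cD=\T$ for both $\sigma$ and $\sigma_f$, their invariants reduce to $(K,s)$. The last claim follows from Lemma~\ref{lem:field}.
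\end{proof}

\subsection*{The field of Laurent series}
In characteristic $p$ the uniformiser carries no information, but $\cD$ can be non-trivial. Let $\zeta=e^{2\pi i/p}$, and let $\Lambda=\F_p[t^{\pm1}]$ with the involution $\bar t=t^{-1}$. We write $[g]_0$ for the constant term of $g\in\F_p((t))$. The models we need are the binary shifts of \cite{Pow} and their analogues for odd $p$ \cite{Cho,BY88}.

\begin{dfn}\label{def:sb}
Given a sequence $b=(b_j)_{j\geq1}$ in $\F_p$, define a bicharacter on $\tilde G=\Lambda$ by
\[ \omega(t^i,t^j):=\begin{cases}\zeta^{b_{i-j}}&\text{if } i>j,\\ 1&\text{if } i\leq j.\end{cases} \]
When $b$ is non-zero and finitely supported, we write $\sigma_b$ for the shift given by Lemma~\ref{lem:construct}. When $b$ is the indicator function of the perfect squares, we write $\sigma_{\mathrm{sq}}$.
\end{dfn}

We check that the Lemma applies. In the first case $\beta(x,y)=\zeta^{[x\bar yr_b]_0}$, where
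\[ r_b:=\sum_{j\geq1}b_j(t^{-j}-t^j). \]
This is non-degenerate because $\Lambda$ is a domain. Each $u_y$ commutes with $R_k$ for large $k$, so $\cD=\cN$. In the second case, suppose that $y\neq0$ and $\beta(t^j,y)=1$ for all large $j$. Then $b$ eventually satisfies a linear recurrence over $\F_p$, and so is eventually periodic, which is false. Thus $\beta$ is non-degenerate, and $\cD=\T$ for $\sigma_{\mathrm{sq}}$.

\begin{lemma}\label{lem:p}
Suppose $\F=\F_p((t))$. If $\cD=\T$ then $\cI(\sigma)\cong\cI(\sigma_{\mathrm{sq}})$. Otherwise $\cI(\sigma)\cong\cI(\sigma_b)$, and the sequences $b$ with this property form a single orbit of $(\F_p^\times)^2$. If $b_m$ is the last non-zero term, then the commutant index is $m+1$.
\end{lemma}
\begin{proof}
The first claim is clear, so assume $D\neq0$. By self-duality of $\F$ we can write $\langle g,x\rangle=\zeta^{[g\,c(x)]_0}$. Here $c:D\to\F$ is additive and injective, and $c(tx)=t^{-1}c(x)$. For $x,y\in D$ and $j\in\Z$, equation \eqref{eq:pair} gives
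\begin{equation}\label{eq:coef}
[t^jy\,c(x)]_0=-[t^{-j}x\,c(y)]_0.
\end{equation}
The right hand side vanishes for $j\ll0$. So the Laurent series $y\,c(x)$ has finitely many terms, and lies in $\Lambda$. Fixing $x\neq0$, we see that $D\subseteq c(x)^{-1}\Lambda$. As $\Lambda$ is a principal ideal domain, $D$ is free of rank one. It has a generator $x_0\in K\setminus s(K)$, unique up to $\F_p^\times$. Define $b$ by
\[ \zeta^{b_j}=\langle t^jx_0,x_0\rangle. \]
Replacing $x_0$ by $ax_0$ multiplies $b$ by $a^2$. So the orbit of $b$ under $(\F_p^\times)^2$ depends only on the isomorphism class of $\cI(\sigma)$. For $\sigma_b$ with $x_0=1$, this procedure returns $b$.

We now show that $b$ determines $\cI(\sigma)$. Rescaling $\F$ by the unit $x_0^{-1}$, we may assume that $x_0=1$ and $D=\Lambda$. Equation \eqref{eq:coef} and $\langle1,1\rangle=1$ give $c(1)=r_b$. Hence $b$ is finitely supported and non-zero, and
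\[ \langle g,x\rangle=\zeta^{[g\bar xr_b]_0}. \]
By (L3) we have $\partial\cD=D\cap K=\F_p[t]$. Choose $v\in\cD$ with $\partial v=x_0$, scaled so that $v^p=1$, and put $v_j=\sigma^j(v)$. Every element of $\cD$ is uniquely a scalar times a finite ordered product $\prod_jv_j^{e_j}$ with $0\leq e_j<p$. The relations $v_j^p=1$ and $v_iv_j=\zeta^{b_{i-j}}v_jv_i$ for $i>j$ determine the multiplication. The maps $\sigma$ and $\partial$, the action and the trace are all determined on these products. Thus $\cI(\sigma)\cong\cI(\sigma_b)$.

Finally, for $0\neq x\in\F_p[t]$ the lowest term of $\bar xr_b$ has degree $-\deg x-m$. So $\langle t^k\cO,x\rangle=1$ if and only if $k>\deg x+m$. By \eqref{eq:span} the commutant index is $m+1$.
\end{proof}

\section{Proofs of the main classification results}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Lemma~\ref{lem:inv}. For the other, suppose that $\cI(\sigma)\cong\cI(\psi)$. Lemma~\ref{lem:positive} and Proposition~\ref{prop:extend} give a unitary tensor equivalence $F:\cC(\sigma)\to\cC(\psi)$ sending $\sigma$ to $\psi$. It preserves intrinsic dimensions, and sends summands of words of degree $j$ to summands of words of degree $j$. So it preserves $\lambda$ by Lemma~\ref{lem:scale}. The category $\cC(\sigma)$ is amenable by Lemma~\ref{lem:amen}. Proposition~\ref{prop:unique} now shows that $\sigma$ and $\psi$ are cocycle conjugate.
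\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
The shifts in the table are regular of index $p$ by Lemma~\ref{lem:construct}. By Lemmas~\ref{lem:field}, \ref{lem:zero} and~\ref{lem:p}, any regular shift of index $p$ has the same invariant as exactly one of them. These Lemmas and \eqref{eq:span} also give the last two columns. The result follows from Theorem~\ref{thm:main}.
\end{proof}

We record what Theorem~\ref{thm:main} says in arbitrary index when $\cD$ is as small, or as large, as possible.

\begin{cor}\label{cor:ends}
Let $\sigma$ be a regular shift of finite index.
\begin{enumerate}
\item If $\sigma$ has infinite commutant index, then among such shifts it is determined up to cocycle conjugacy by the profinite group $K$ with its endomorphism $s$.
\item If $\sigma$ is irreducible and $\partial\cD$ is dense in $K$, then $\sigma$ is cocycle conjugate to its derived shift.
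\end{enumerate}
\end{cor}
\begin{proof}
In (1) we have $\cD=\T$, so $\cI(\sigma)$ reduces to $(K,s)$.

For (2), equation \eqref{eq:span} shows that the derived shift is the restriction of $\sigma$ to $P:=\cD''$. The action of $K$ on $\cD$ extends to a continuous action on $P$. An element of $P$ commuting with $\sigma(P)$ is fixed by a dense subgroup of $s(K)$, and hence by all of $s(K)$. It therefore commutes with $\sigma(\cN)$, and so is a scalar. Thus $P$ is a factor and $\sigma|_P$ is irreducible. As $P$ is infinite dimensional and generated by the finite dimensional algebras $R_k'\cap R$, it is isomorphic to $R$.

The subgroup $\sigma^k(\cD)=\cD\cap R_k$ is normal in $\cD$, and by density the quotient is $K/s^k(K)$. So $\sigma|_P$ is a regular shift of the same index as $\sigma$. By Lemma~\ref{lem:irr} its normaliser is $\cD$, and $\cI(\sigma|_P)\cong\cI(\sigma)$.
\end{proof}

\appendix
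\section{Shifts with non-abelian invariant}\label{app:ex}

In this appendix we compute the invariant for two families which lie outside the setting of Section~\ref{sec:prime}.

The simplest reducible example is the one-sided Bernoulli shift on $\bigotimes_{j\geq0}M_m(\C)$, which has index $m^2$. A unitary normalising $R_1$ also normalises $R_1'\cap R=M_m(\C)$, and so is an elementary tensor in $M_m(\C)\otimes R_1$. By induction $\cN_k/U(R_k)=PU(m)^k$. Thus $K=PU(m)^{\mathbb N_0}$, and $\cD$ is the group of finite elementary tensors of unitaries. Here $K$ is not profinite, and $\tau$ does not vanish on $\cD\setminus\T$.

Non-abelian groups also occur when all the relative commutants are trivial.

\begin{prop}
Let $S$ be a non-trivial finite group with trivial centre. Up to cocycle conjugacy, there is a unique regular shift of finite index and infinite commutant index for which $(K,s)$ is $S^{\mathbb N_0}$ with the right shift.
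\end{prop}
\begin{proof}
Uniqueness is Corollary~\ref{cor:ends}(1). For existence, let $\tilde K$ be the group of sequences $\Z\to S$ which are trivial far to the left. Let $K$ be the subgroup supported on $\mathbb N_0$, and $s$ the right shift. Choose elements $x^a\in K$ for $a\in S$, with $x^a_0=a$, so that every finite word in the alphabet $S^S$ occurs infinitely often in the sequence $i\mapsto(x^a_i)_{a\in S}$. Let $\tilde G$ be generated by all $s^j(x^a)$ with $j\in\Z$, and put $G=\tilde G\cap K$.

The group $G$ is countable and dense in $K$, and $s^k(G)=G\cap s^k(K)$ is normal in $G$. It is locally finite, being a subgroup of a power of a finite group. Let $1\neq g\in G$, and write $g$ as a word in the generators. Each coordinate $g_i$ is a fixed function of a block of the above sequence around position $i$. Since every block recurs, $g$ has infinite support. As $S$ has trivial centre, $g$ has infinitely many conjugates under $s^k(K)$, and hence under the dense subgroup $s^k(G)$.

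Therefore $L(s^kG)'\cap L(G)=\C$ for every $k\geq0$. So $L(G)\cong R$, and $s$ induces a regular shift of index $|S|$ and infinite commutant index. By Lemma~\ref{lem:irr} its invariant is $(K,s)$.
\end{proof}

\end{document}
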